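\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Invariant Factors of Sums and Sums of Units in Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

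\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a principal ideal domain and $n\ge2$.
We determine which invariant factors can occur for two $n\times n$ matrices over $R$ and their sum.
This solves a problem of R.~C.~Thompson.
We also prove a local-global principle for sums in orders in central simple algebras of degree at least three.
It implies that every $n\times n$ matrix over a Dedekind domain is a sum of two units if $n\ge3$.
The same holds in maximal orders of central simple algebras of degree at least three over number fields, provided that the algebra splits at an archimedean place.
\end{abstract}

\section{Introduction}

If $R$ is a principal ideal domain, then a matrix in $M_n(R)$ is determined, up to multiplication by units on both sides, by its invariant factors $a_1\mid a_2\mid\dots\mid a_n$.
The possible invariant factors of a product are governed by the Littlewood--Richardson rule \cite{Kle68}.
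\emph{Thompson's problem} asks for the possible invariant factors of a sum.

Thompson \cite{Tho80} proved that the invariant factors $a_s$, $b_s$, $c_s$ of $X$, $Y$, $X+Y$ satisfy $\gcd(a_s,b_t)\mid c_{s+t-1}$.
There are also congruences between the determinants, and because of these the problem is not local.
For instance, the chains $(1,1)$, $(1,2)$, $(5,5)$ occur over every $\Z_p$, but not over $\Z$, since $2\not\equiv\pm1\pmod 5$.
Thompson conjectured that divisibilities and congruences of this kind are sufficient, and treated the case $n=2$ \cite{Tho86}.
We also recall work of E.~Marques de S\'a on the local case.
We claim no novelty for the necessary conditions or for these special cases.
To our knowledge the general problem has remained open, even over $\Z$.

A special case has its own history, namely the question of which elements are sums of two units.
By a theorem of Henriksen \cite{Hen74}, a matrix of size $n\ge2$ over any ring is a sum of three units, and two suffice over a principal ideal domain.
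For a Dedekind domain of finite class number $h$, V\'amos and Wiegand \cite{VW11} showed that two units suffice if $n\ge2h$, and that they need not suffice if $n=2$.
The range $3\le n<2h$ is posed as a question, for imaginary quadratic fields, in \cite{BFT11}.
In a ring of algebraic integers itself, no fixed number of units suffices \cite{JN07}.

Our method comes from Barendrecht's work on factorizations in orders \cite{Bar21}.
There a multiplicative problem is solved in every completion.
The solution becomes global once its reduced norm is trivial in a ray class group, and auxiliary primes are used to correct that class.
We apply this scheme to additive problems.
Our first main result, Theorem~\ref{thm:transfer}, transfers additive relations from the completions of an arbitrary order to the order itself, once the reduced norms are fixed.
The step from local to global conjugacy in its proof follows the embedding theory of Chevalley and Eichler (compare \cite{CF99}).

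This result requires degree at least three.
The reduced norms then leave a free coefficient in a characteristic polynomial, and this coefficient makes the auxiliary primes available.
In degree two the result is false (Remark~\ref{rem:two}).

In Proposition~\ref{prop:local} we solve Thompson's problem over discrete valuation rings, with prescribed determinants and arbitrary residue field.
Gluing the local solutions gives our second main result, Theorem~\ref{thm:thompson}.
It solves the problem over every principal ideal domain, for every $n\ge2$, with singular matrices included.
Finally, Theorem~\ref{thm:units} shows that two units suffice for all $n\ge3$ over every Dedekind domain, whatever its class group.
It also covers maximal orders in division algebras of degree at least three over number fields.
We do not treat algebras that are ramified at every archimedean place.

\section{Preliminaries}

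In all that follows, $R$ is a Dedekind domain that is not a field, and $K$ is its field of fractions.
A subscript $\fp$ denotes completion at a non-zero prime of $R$.

\subsection{Invariant Factors}

We write sums in the symmetric form $X_1+X_2+X_3=0$.
When the indices $i,j,k$ occur together, they are $1,2,3$ in some order.

\begin{definition}\label{def:datum}
Let $R$ be a principal ideal domain and $n\ge2$.
A \emph{datum} consists of three chains $a_{i,1}\mid\dots\mid a_{i,n}$ in $R$, where zeros are allowed.
Let $r_i$ be the number of non-zero terms of the $i$-th chain, and put $d_{i,s}=a_{i,1}\cdots a_{i,s}$.
\begin{enumerate}
\item A \emph{realization} is a triple $X_1,X_2,X_3\in M_n(R)$ with sum zero, such that $X_i$ has invariant factors $a_{i,1},\dots,a_{i,n}$ and $\det X_i=d_{i,n}$.
\item The datum is \emph{admissible} if, for every ordering $i,j,k$,
\begin{gather}
\gcd(a_{i,s},a_{j,t})\mid a_{k,s+t-1}\quad\text{whenever } s+t-1\le n,\tag{T}\\
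(-1)^nd_{k,n}\equiv d_{i,n}+d_{j,n}\pmod{\gcd(d_{i,s}d_{j,n-s}:0<s<n)}.\tag{D}
\end{gather}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:necessary}
A datum that has a realization is admissible.
The converse holds if some $r_k$ is zero.
\end{lemma}

\begin{proof}
Condition (T) is the theorem of \cite{Tho80}.
The difference $\det(X_i+X_j)-\det X_i-\det X_j$ is a signed sum of products of an $s\times s$ minor of $X_i$ and an $(n-s)\times(n-s)$ minor of $X_j$, with $0<s<n$.
This gives (D).
If $r_k=0$, then the other two chains agree up to units by (T), and $d_{j,n}=(-1)^nd_{i,n}$ by (D).
So we may take $X_j=-X_i$.
\end{proof}

We need two facts from linear algebra.

\begin{lemma}\label{lem:cover}
Let $V$ be a finite-dimensional vector space over a field $\kappa$.
\begin{enumerate}
\item $V$ is not a union of proper subspaces of codimensions $c_1,\dots,c_h$ with $\sum 2^{-c_\nu}\le1$.
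\item If $V$ is the union of the kernels of three non-zero functionals $\omega_1,\omega_2,\omega_3$, then $\kappa=\F_2$ and $\omega_1+\omega_2+\omega_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is finite.
Since all subspaces contain $0$, counting proves 1, and also 2 if $\kappa\ne\F_2$.
Over $\F_2$ the equations $\omega_1=\omega_2=\omega_3=1$ are solvable unless an odd number of the $\omega_i$ have sum zero.
\end{proof}

\begin{lemma}\label{lem:kronecker}
Let $X_1,X_2,X_3\colon V'\to V$ be linear maps of finite-dimensional $K$-vector spaces with sum zero.
Suppose that $sX_1+tX_2$ has the same rank for all $s,t\in\overline K^\times$.
Then there are full $R$-lattices $\Gamma^0\subset V'$ and $\Lambda^0\subset V$ such that each $X_i\Gamma^0$, and also $\sum_iX_i\Gamma^0$, is a direct summand of $\Lambda^0$.
\end{lemma}

\begin{proof}
Consider the Kronecker normal form of $(X_1,X_2)$ \cite[Chapter XII]{Gan59}.
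By hypothesis its regular part has no eigenvalues other than $0$ and $\infty$.
In suitable bases the pair is therefore a direct sum of blocks $((I\mid0),(0\mid I))$, their transposes, and blocks $(I,J)$ and $(J,I)$ with $J$ a nilpotent Jordan block.
The lattices spanned by these bases have the required property in each block.
\end{proof}

\subsection{Orders and Reduced Norms}

Let $A$ be a central simple $K$-algebra of degree $n$.
We always assume that we are in one of the following two cases.
\begin{enumerate}
\item[(S)] $R$ is arbitrary and $A=M_n(K)$.
\item[(N)] $R$ is the ring of integers of a number field, and $A$ splits at an archimedean place $v_0$.
\end{enumerate}
Put $K_A^\times=\nrd(A^\times)$.
In case (N), this is the group of elements that are positive at all ramified real places \cite[Theorem 33.15]{Rei75}.
For an element $x$ of $A$ or of a completion, put $f_x(t)=\nrd(t+x)$.
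For a monic polynomial $f$, let $C(f)$ be the negative of its companion matrix, so that $f_{C(f)}=f$.

Let $\cO\subset A$ be an $R$-order, and put $\cO^\bullet=\cO\cap A^\times$.
A superscript $1$ denotes the group of elements of reduced norm one.
We write $a\sim b$ if $a\in\cO^1b\cO^1$, and use the same notation in $\cO_\fp$.

In case (N) we use the following standard facts \cite[\S\S28--32]{Rei75}.
An \'etale algebra of dimension $n$ embeds in $A$ if and only if each of its field factors splits $A$.
By the Albert--Brauer--Hasse--Noether theorem, this holds if and only if it embeds locally at every place.
Every field extension of $K_\fp$ of degree $n$ embeds in $A_\fp$.
Two elements $x,y\in A_\fp$ with $f_x=f_y$ separable are conjugate.

\subsection{Adeles}

Let $\widehat K$ be the ring of finite adeles of $R$, let $\widehat A=A\otimes_K\widehat K$, and let $\widehat\cO=\prod_\fp\cO_\fp$.
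An affine $K$-variety $\cY$ has \emph{approximation} if $\cY(K)$ is dense in $\cY(\widehat K)$.
Affine spaces have approximation by the Chinese remainder theorem.
In case (N) one may simultaneously approximate in them at all archimedean places other than $v_0$.

The group $A^1$ has approximation as well.
In case (S) this follows by using elementary matrices, and in case (N) it is the strong approximation theorem \cite[Theorem 7.12]{PR94}.

Finally, let $V$ be a finite-dimensional $K$-vector space.
A family of full lattices in the spaces $V_\fp$ comes from an $R$-lattice, provided that it agrees with some $R$-lattice at almost all primes \cite[\S5]{Rei75}.

\begin{lemma}\label{lem:adelic}
Let $\cO\subset A$ be an $R$-order.
\begin{enumerate}
\item If $U\subset\widehat\cO^\times$ is an open subgroup and $g\in\widehat A^\times$ satisfies $\nrd g\in K_A^\times\nrd U$, then $g\in A^\times U$.
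\item If $a,u\in\cO^\bullet$ and $u\sim a$ in every $\cO_\fp$, then $u\sim a$ in $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1 we have $g\in A^\times\widehat A^1U$, and $\widehat A^1\subset A^1U$ by approximation.
In 2, write $u=\epsilon a\epsilon'$ with $\epsilon,\epsilon'\in\widehat\cO^1$.
Choose $\epsilon_0\in\cO^1$ so close to $\epsilon$ that $a^{-1}\epsilon_0^{-1}\epsilon a\in\widehat\cO^1$.
Then $a^{-1}\epsilon_0^{-1}u\in A\cap\widehat\cO^1=\cO^1$.
\end{proof}

\section{The Adelic Approach to Sums}

This section is devoted to the following transfer result.

\begin{theorem}\label{thm:transfer}
Let $A$ be as in (S) or (N), of degree $n\ge3$, and let $\cO\subset A$ be an $R$-order.
Let $a,b\in\cO^\bullet$ and $c\in\cO$.
There exists $u\in\cO$ with
\[u\sim a\quad\text{and}\quad u+c\sim b\]
if and only if such an element exists in $\cO_\fp$ for every $\fp$.
\end{theorem}

We first study elements $x$ for which some values of $f_x$ are prescribed.
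Let $T=\{1\}$ or $T=\{0,1\}$, assume for now only that $n>|T|$, and fix $\alpha_\tau\in K_A^\times$ for $\tau\in T$.
Let $\cP$ be the affine space of monic polynomials $f$ of degree $n$ with $f(\tau)=\alpha_\tau$ for all $\tau\in T$.
Let $\cX$ be the subvariety of $A$ defined by $f_x\in\cP$.
We call $x\in A_\fp$ \emph{regular} if it is a cyclic matrix, in case (S), or if $f_x$ is separable, in case (N).

Put $P=\prod_{\tau\in T}(t-\tau)$ and take $f_0\in\cP(K)$.
The rational function $f_0/P$ has a simple pole, so its derivative is non-zero.
Taking a fibre through a non-critical point of $K$, we obtain a polynomial
\begin{equation}\label{eq:star}
f^*=f_0+sP\in\cP(K)\quad\text{with a simple root in }K.
\end{equation}
In case (N), the polynomial $f_0+sP$ is moreover separable for all but finitely many $s$.

\begin{lemma}\label{lem:regular}
The regular elements are dense in $\cX(K_\fp)$.
If $\Omega\subset\cX(K_\fp)$ is a neighbourhood of a regular element $x$, then every $f\in\cP(K_\fp)$ close to $f_x$ equals $f_y$ for some $y\in\Omega$.
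\end{lemma}

\begin{proof}
Consider case (S).
Every matrix is conjugate to a direct sum of blocks $C(f)$.
Inserting small non-zero entries in the gaps of the subdiagonal makes it cyclic and preserves its characteristic polynomial.
If $x=g^{-1}C(f_x)g$, we may take $y=g^{-1}C(f)g$.

In case (N) the second claim holds because $x\mapsto f_x$ is a submersion at regular elements.
The geometric fibres of this map have dimension $n^2-n$, and $\cP$ contains separable polynomials.
So the non-regular locus of $\cX$ has dimension less than $n^2-|T|$.

The differentials at $x$ of the equations of $\cX$ are non-zero multiples of $y\mapsto\trd((\tau+x)^{-1}y)$.
They are independent unless $T=\{0,1\}$ and $x$ is a scalar.
Near any other point, $\cX(K_\fp)$ is a manifold of dimension $n^2-|T|$, and so regular elements are dense there.

Suppose that $T=\{0,1\}$ and $x=\xi\in K_\fp$.
Consider $f=(t+\xi)^n+st(t-1)\in\cP(K_\fp)$, where $s$ is small and the valuation of $s\xi(\xi+1)$ is prime to $n$.
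Its Newton polygon in the variable $t+\xi$ shows that $f$ is irreducible.
There are finitely many extensions of $K_\fp$ of degree $n$, and we fix an embedding of each in $A_\fp$.
The negatives of the roots of $f$ then give regular elements of $\cX(K_\fp)$ that tend to $\xi$ as $s\to0$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\Sigma$ be a finite non-empty set of primes, such that $\cO_\fp\cong M_n(R_\fp)$ and $\alpha_\tau\in R_\fp$ for all $\fp\notin\Sigma$.
For $\fp\in\Sigma$, let $\Omega_\fp\subset\cX(K_\fp)$ be open and non-empty.
Then there is an $x\in\cX(K)$ such that
\begin{enumerate}
\item $x\in\Omega_\fp$ for all $\fp\in\Sigma$,
\item $x$ lies in $\cO_\fp$ and is cyclic modulo $\fp$ for all $\fp\notin\Sigma$.
\end{enumerate}
In particular $\cX$ has approximation.
\end{proposition}

\begin{proof}
For $\fp\in\Sigma$, choose a regular $x_\fp\in\Omega_\fp$ and shrink $\Omega_\fp$ to a set $\cX(K_\fp)\cap(x_\fp+\fp^N\cO_\fp)$.
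This set is stable under conjugation by an open subgroup $U_\fp\subset\cO_\fp^\times$.
Put $U_\fp=\cO_\fp^\times$ for $\fp\notin\Sigma$, and define
\[U=\prod_\fp U_\fp,\qquad \cC=\widehat K^\times/K_A^\times\nrd U.\]
The group $\nrd U$ is open.
By weak approximation, $\cC$ is generated by the classes of uniformizers at the primes outside any given finite set.
In case (N) it is a finite ray class group.

In case (S), write $x_\fp=g_\fp^{-1}C(f_{x_\fp})g_\fp$ for $\fp\in\Sigma$, and put $g_\fp=1$ otherwise.
Here we identify $\cO_\fp$ with $M_n(R_\fp)$ for $\fp\notin\Sigma$; at the finitely many primes where these differ, we take for $g_\fp$ an element with $g_\fp^{-1}M_n(R_\fp)g_\fp=\cO_\fp$.
This defines $g\in\widehat A^\times$.

At almost all primes $\fq\notin\Sigma$, the polynomial $f^*$ of \eqref{eq:star} is integral and has a simple root modulo $\fq$.
Choose a finite set $Q$ of such primes.
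In case (N) we require that their classes generate $\cC$.
In case (S) we require that they generate a subgroup containing the class of $\nrd g$.

By approximation in $\cP$, choose $f\in\cP(K)$ that is integral outside $\Sigma$, close to $f_{x_\fp}$ for $\fp\in\Sigma$, and congruent to $f^*$ modulo each $\fq\in Q$.
In case (N) we also make $f$ positive at every ramified real place.
This is an open condition.
It can be met because $n$ is then even and the $\alpha_\tau$ are positive at that place, so that $\cP$ contains the positive polynomial
\[(t-1)^n+\alpha_1\qquad\text{or}\qquad t^{n-2}(t-1)^2+\alpha_0(t-1)^2+\alpha_1t^2.\]

We claim that there are $y\in A$ with $f_y=f$ and $g\in\widehat A^\times$ such that the elements $g_\fp^{-1}yg_\fp$ satisfy 1 and 2.
In case (S), take $y=C(f)$ and the element $g$ chosen above.
In case (N), the polynomial $f$ is separable.
The algebra $K[t]/(f)$ embeds locally at the primes of $\Sigma$ by Lemma~\ref{lem:regular}, and at the ramified real places by positivity.
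At all other places $A$ splits.
Hence $y$ exists, and it is conjugate in each $A_\fp$ to an element of the required kind.
For almost all $\fp$, it is integral with $f$ separable modulo $\fp$, and we take $g_\fp=1$.

For $\fq\in Q$, Hensel's lemma gives a simple root of $f$ in $K_\fq$.
So $\nrd\colon K_\fq[y]^\times\to K_\fq^\times$ is surjective.
Multiplying $g_\fq$ on the left by an element of $K_\fq[y]^\times$ does not change $g_\fq^{-1}yg_\fq$.
By the choice of $Q$, we can therefore arrange that $\nrd g$ is trivial in $\cC$.
Lemma~\ref{lem:adelic} gives $g=\gamma\epsilon$ with $\gamma\in A^\times$ and $\epsilon\in U$.
Then $x=\gamma^{-1}y\gamma=\epsilon(g^{-1}yg)\epsilon^{-1}$ satisfies 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $\cY$ be the variety defined by $\nrd u=\nrd a$ and $\nrd(u+c)=\nrd b$.
The local solutions form an open subset of $\cY(K_\fp)$, which equals $\cY(K_\fp)\cap\cO_\fp$ for almost all $\fp$.
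By Lemma~\ref{lem:adelic} it suffices to show that $\cY$ has approximation.
If $c=0$, then $\cY$ is empty or a coset of $A^1$.
If $c\in A^\times$, substitute $x=c^{-1}u$ and apply Proposition~\ref{prop:approx} with $T=\{0,1\}$.

Otherwise there are $\gamma_1,\gamma_2\in A^\times$ such that $e=\gamma_1c\gamma_2$ is an idempotent different from $0$ and $1$.
Put $B=eAe$ and $e'=1-e$.
The substitution $w=(\gamma_1u\gamma_2)^{-1}$ identifies $\cY$ with the variety
\[\nrd w=\alpha,\qquad\nrd_B(e+ewe)=\beta\]
for certain $\alpha,\beta\in K_A^\times$.
Let $\Sigma$ be a sufficiently large finite set of primes, and let points $w_\fp$ be given for $\fp\in\Sigma$.
We need a rational point that is close to these and integral outside $\Sigma$.
Note that a small error in $\nrd w$ can be corrected without changing $ew$, by multiplying on the left with an element of $e+e'A_\fp e'$ close to $1$.

Suppose that $B=K$.
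Then $A\cong M_n(K)$, and the second equation fixes the entry $w_{11}$.
Choose the other $n-1\ge2$ entries of the first row in $K$, close to those of $w_\fp$ on $\Sigma$, and integral and coprime outside $\Sigma$.
The points of $\cY$ with this first row form a variety isomorphic to the product of $\mathrm{SL}_{n-1}$ and an affine space.
It has points close to the $w_\fp$ and integral points outside $\Sigma$, so approximation applies.

Suppose that $B$ has degree at least two.
We apply Lemma~\ref{lem:regular} and Proposition~\ref{prop:approx} to $B$, with $T=\{1\}$.
By the lemma, a small change makes each $ew_\fp e$ invertible in $B_\fp$.
The proposition gives $z\in B^\times$ with $\nrd_B(e+z)=\beta$, close to $ew_\fp e$ on $\Sigma$, and integral and cyclic modulo $\fp$ outside $\Sigma$.

The points of $\cY$ with $ewe=z$ are parametrized by $ewe'$, $e'we$, and the Schur complement of $z$.
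The only condition is that this complement has reduced norm $\alpha/\nrd_Bz\in K_A^\times$.
So they form the product of an affine space and a coset of $(e'Ae')^1$, which has approximation.
This variety has points close to the $w_\fp$.
For $\fp\notin\Sigma$, the matrix $z$ has corank at most one modulo $\fp$, so its Smith form is $\diag(1,\dots,1,\zeta)$.
It is therefore a corner of an integral matrix with any given unit determinant.
Thus there are integral points outside $\Sigma$, and the theorem follows.
\end{proof}

\section{Local Sums}

In this section $R$ is a discrete valuation ring with valuation $v$ and uniformizer $\pi$.
A bar denotes reduction modulo $\pi$.
A submodule of $R^m$ has \emph{type} $e_1\le\dots\le e_r$ if it is spanned by $\pi^{e_1}b_1,\dots,\pi^{e_r}b_r$ for some basis $b_1,\dots,b_m$ of $R^m$.
We first construct the column modules of a realization.

\begin{lemma}\label{lem:columns}
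Suppose that a datum satisfies (T), and put $m=\max r_i$.
There are submodules $L_i\subset R^m$ of type $(v(a_{i,s}))_{s\le r_i}$ such that
\[L_1+L_2=L_1+L_3=L_2+L_3.\]
\end{lemma}

\begin{proof}
Let $r_i(\ell)$ be the number of $s$ with $v(a_{i,s})\le\ell$.
If $r_i(\ell)+r_j(\ell)<n$, we may apply (T) with $s=r_i(\ell)+1$ and $t=r_j(\ell)+1$.
This shows that the triangle inequalities $r_k(\ell)\le r_i(\ell)+r_j(\ell)$ always hold.

We pass from $(r_i(\ell-1))_i$ to $(r_i(\ell))_i$ through triples $(\rho_1,\rho_2,\rho_3)$ that satisfy the triangle inequalities.
Each step either raises some $\rho_i<\rho_j+\rho_k$ by one, or raises both $\rho_i$ and $\rho_j$ by one when $\rho_k=0$.
To see that this is possible, suppose that every index $i$ with $\rho_i<r_i(\ell)$ has $\rho_i=\rho_j+\rho_k$.
If there is one such index, the triangle inequality at $\ell$ gives a second one, say $j$.
Then $\rho_k=0$, and the second kind of step applies.

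We build the modules along this path, starting from zero.
Suppose that $L_1,L_2,L_3\subset R^\rho$ have ranks $\rho_i$ and common pairwise sum $L$, where $\rho=\max\rho_i$.
Suppose that the next step adds the exponent $\ell$.
All exponents used so far are at most $\ell$, so $\pi^\ell R^\rho\subset L$.
Write $R^{\rho+1}=R^\rho\oplus Rb$.

If both $\rho_i$ and $\rho_j$ are raised, adjoin $\pi^\ell b$ to $L_i$ and $L_j$.
If $\rho_i<\rho$ is raised, take a basis of $R^\rho$ adapted to $L_i$, and adjoin to $L_i$ an unused basis vector multiplied by $\pi^\ell$.
This does not change the pairwise sums.

It remains to raise $\rho_i=\rho<\rho_j+\rho_k$.
Here $L_j\cap L_k\ne0$, so we may choose $z\in L_j\cap L_k$ outside $\pi L_j\cap\pi L_k$.
Say $z\notin\pi L_j$, and choose a linear map $\lambda\colon L_j\to R$ with $\lambda(z)=1$.
Put
\[L_i'=L_i\oplus R\pi^\ell b,\qquad L_j'=\{y+\pi^\ell\lambda(y)b: y\in L_j\},\qquad L_k'=L_k.\]
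The exponents of $L_j$ are at most $\ell$, so $\pi^\ell\lambda$ extends to $R^\rho$.
Hence $L_j'$ is the image of $L_j$ under an automorphism of $R^{\rho+1}$, and has the same type.
We have $\pi^\ell b=(z+\pi^\ell b)-z\in L_j'+L_k'$.
It follows that all three pairwise sums equal $L\oplus R\pi^\ell b$.
\end{proof}

\begin{proposition}\label{prop:local}
An admissible datum with all $r_i\ge1$ has a realization whose columns together span a space of dimension $m=\max r_i$.
If $m=n$, the three matrices can be chosen not all proportional.
\end{proposition}

\begin{proof}
Take modules $L_i\subset R^m\subset R^n$ as in Lemma~\ref{lem:columns}, with common pairwise sum $L$.

\emph{Case 1: two of the $L_i$ coincide and have rank $n$.}
Say $L_1=L_2=L$.
Put $e_s=v(a_{1,s})$ and $c_s=v(a_{3,s})$, and write $L=\bigoplus R\pi^{e_s}b_s$ for a basis $(b_s)$ of $R^n$.
Since $L_3\subset L$, we have $c_s\ge e_s$.
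Put $h=\max(0,c_1-e_n)$.

We replace $L_3$ by another submodule of $L$ of the same type.
If $c_1\ge e_n$, take the span of the vectors $\pi^{c_s}b_{n+1-s}$ with $s\le r_3$.
Otherwise take the span of $\pi^{c_1}b_1+\pi^{e_n}b_n$ and the vectors $\pi^{c_s}b_s$ with $2\le s\le r_3$.
In both cases $L_3\not\subset\pi^{h+1}L$.

By the elementary divisor theorem, there is a matrix $X_1$ with column module $L$ such that $X_1\diag(\delta_1,\dots,\delta_n)$ has column module $L_3$, where $\delta_1\mid\dots\mid\delta_n$ and $v(\delta_1)\le h$.
We may assume that $\det X_1=d_{1,n}$.
Let $Z$ be the permutation matrix of an $n$-cycle and $E_{11}$ the usual matrix unit.
For $\tau\in R$ put
\[x=\diag(\delta_1,\dots,\delta_n)(Z+\tau E_{11}),\qquad X_3=X_1x,\qquad X_2=-X_1(1+x).\]
Then
\[\det(Z+\tau E_{11})=(-1)^{n-1},\qquad\det(1+x)=1+\delta_1\tau+(-1)^{n-1}\delta_1\cdots\delta_n.\]
After multiplying $\delta_n$ by a unit, we have $\det X_3=d_{3,n}$.

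The unit $\eta=(-1)^nd_{2,n}/d_{1,n}$ is congruent to $1$ modulo $\pi^h$.
Indeed, if $h>0$, then $\pi^hd_{1,n}$ divides $d_{3,n}$ and every $d_{1,s}d_{3,n-s}$ with $0<s<n$, and (D) applies.
So we can choose $\tau$ with $\det(1+x)=\eta$.
Then $X_2$ has column module $L$ and determinant $d_{2,n}$.
The matrix $x$ is not a scalar, since $\delta_1\ne0$.

\emph{Case 2: no two of the $L_i$ of rank $n$ coincide.}
Put $I=\{i:r_i=n\}$ and
\[M=\{(y_1,y_2,y_3)\in L_1\oplus L_2\oplus L_3: y_1+y_2+y_3=0\}.\]
This is a direct summand of rank $r_1+r_2+r_3-m$, and the projections $p_i\colon M\to L_i$ are surjective.
So $N_i=\ker\bar p_i$ has codimension $r_i$ in $\overline M$, and $N_1\cap N_2\cap N_3=0$.
Any $x_1,\dots,x_n\in M$ give matrices $X_i=(p_ix_1\mid\dots\mid p_ix_n)$ with sum zero.

We first choose the $x_s$ so that $X_i$ has column module $L_i$.
By Nakayama's lemma, this means that the $\bar x_s$ span each $\overline M/N_i$.

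Suppose that some rank is less than $n$, say $r_3<n$.
Choose the vectors one at a time, keeping the codimension of $N_i+\langle\bar x_1,\dots,\bar x_s\rangle$ at most $n-s$ for $i=1,2$, and at most $\max(n-s-1,0)$ for $i=3$.
At step $s$ we only need to avoid the proper subspaces for which the previous bound is attained.
Their codimensions are at least $2$ if $s\le n-2$.
They are among $2,2,1$ if $s=n-1$, and among $1,1$ if $s=n$.
So Lemma~\ref{lem:cover} applies at every step.

Suppose that $|I|=3$.
Let $D_i$ be a non-zero alternating $n$-form on $\overline M$ with radical $N_i$, and put $D_0=D_1+D_2+D_3$.
If $D_0=0$, then $N_1\cap N_2\subset N_3$, and hence $\overline M=N_1\oplus N_2$.
Since $n\ge2$, the form $D_1+D_2=-D_3$ then has radical zero, a contradiction.
So $D_0\ne0$.

The radical of a non-zero alternating form of degree at least two has codimension at least two.
By Lemma~\ref{lem:cover} we can therefore choose $\bar x_1,\dots,\bar x_{n-1}$ successively so that the contractions of all four forms remain non-zero.
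This leaves three non-zero functionals with non-zero sum, and the same lemma provides $\bar x_n$.

It remains to adjust the determinants, so assume $I\neq\emptyset$.
Let $W$ be the span of the $x_s$.
For $i\in I$ we have $M=W\oplus\ker p_i$, and we let $q_i\colon M\to W$ be the projection.

We claim that the maps $\bar q_i$ with $i\in I$ are linearly independent.
A non-trivial relation involves at least two of them.
If it involves $\bar q_k$, then $N_i\cap N_j\subset N_k$, so $N_i\cap N_j=0$.
As $\rk M=r_i+r_j$, the map $(p_i,p_j)\colon M\to L_i\oplus L_j$ is then bijective, and hence $L_k=L$.
Thus two of the modules equal $L$, which was excluded.

Next we find $\bar\phi\in\overline W^*$ such that
\begin{enumerate}
\item[(a)] the functionals $\bar\phi\bar q_i$ with $i\in I$ are linearly independent,
\item[(b)] $\bar\phi$ does not vanish on the non-zero space $\overline W\cap N_i$, for each $i\notin I$.
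\end{enumerate}
Each $\bar\phi\bar q_i$ restricts to $\bar\phi$ on $\overline W$.
For $\bar\phi\ne0$, condition (a) therefore says that the differences from one fixed $\bar\phi\bar q_i$ are independent.
If $|I|\le2$, conditions (a) and (b) exclude only two proper subspaces, so $\bar\phi$ exists.

If $|I|=3$, define $\theta_\nu(\bar\phi)=\bar\phi(\bar q_\nu-\bar q_3)$ for $\nu=1,2$.
The maps $\theta_1,\theta_2$ are linearly independent by the claim.
Since $N_1\cap N_2\cap N_3=0$, their images together span the annihilator of $\overline W$, which has dimension $n\ge2$.
Suppose that $\theta_1(\bar\phi)$ and $\theta_2(\bar\phi)$ are always dependent.
A quadratic form that vanishes at all points is zero, over any field.
So the two-row matrix of linear forms given by $\theta_1,\theta_2$ has rank one.
By unique factorization it is a column times a row, and one of the two is constant.
Then $\theta_1,\theta_2$ are proportional, or their images lie in one line.
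Both are impossible, so $\bar\phi$ exists.

Lift $\bar\phi$ to $\phi\colon W\to R$, and change the basis of $W$ so that $\phi$ is the last coordinate.
By (b), the first $n-1$ columns of $X_i$ already generate $L_i$ for $i\notin I$.
For $i\in I$, replacing $x_n$ by $x\in M$ multiplies $\det X_i$ by $\phi q_i(x)$.
By (a), these factors can be arbitrary units.
This gives a realization.

Finally, among three non-zero scalars with sum zero, two have the same valuation.
So if $m=n$ and the $X_i$ were proportional, we would be in Case 1.
\end{proof}

For sums of units we also need the local division algebras.

\begin{lemma}\label{lem:localunits}
Let $\Lambda$ be either $M_n(R)$, or a maximal order in a central simple algebra of degree $n$ over a $p$-adic field with valuation ring $R$.
If $n\ge3$, then for every $c\in\Lambda$ there is a $u\in\Lambda^1$ with $u+c\in\Lambda^1$.
\end{lemma}

\begin{proof}
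We have $\Lambda\cong M_m(\Delta)$, where $\Delta$ is the valuation ring of a division algebra \cite[\S17]{Rei75}.
For $m\ge2$ we use the classical argument for diagonal matrices (compare \cite{Hen74}).
After elementary operations, $c=\diag(c_1,\dots,c_m)$.
Let $Z$ be a signed permutation matrix of an $m$-cycle with determinant one.
If $\Theta$ is diagonal with a zero on the diagonal, then $Z^{-1}\Theta$ is nilpotent, so $\nrd(Z+\Theta)=1$.
Hence $u=Z-\diag(c_1,0,\dots,0)$ works.

Let $m=1$ and $c\ne0$, and put $\nu=\nrd c$ and $\ell=v(\nu)$.
It suffices to find $x$ with $\nrd x=\nu$ and $\nrd(1+x)=1$, for then $u=cx^{-1}$ works.
We may look for $x$ in any field extension of degree $n$.
Let $\F_q$ be the residue field of $R$.

Suppose that $n\nmid\ell$, and put $g=\gcd(n,\ell)<n$.
Each non-zero norm is taken by $(q^g-1)/(q-1)$ elements of $\F_{q^g}$, and fewer elements than this lie in proper subfields containing $\F_q$.
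So there is a monic $H\in R[t]$ of degree $g$, irreducible modulo $\pi$, with $H(0)=\nu\pi^{-\ell}$.
Put
\[f(t)=\pi^\ell H(\pi^{-\ell/g}t^{n/g})+st^{n-1},\]
where $s\in\pi^{\ell/g}R$ is chosen so that $f(1)=1$.
The Newton polygon of $f$ is one segment, and the last term lies strictly above it.
A root of $f$ therefore generates an extension with ramification index divisible by $n/g$ and residue degree divisible by $g$.
So $f$ is irreducible, and the negative of a root is the required $x$.

Suppose that $n\mid\ell$.
We look for $x=\pi^{\ell/n}y$ with $y$ a unit of the unramified extension of degree $n$.
Let $N$ and $\Tr$ denote the norm and trace of $\F_{q^n}/\F_q$.
After division by powers of $\pi$, the two equations reduce to $N(\bar y)=\overline{\nu\pi^{-\ell}}$ and
\[N(1+\bar y)=1\quad\text{if }\ell=0,\qquad\qquad\Tr(\bar y)=0\quad\text{if }\ell>0.\]
Their differentials are independent at any solution $\bar y\notin\F_q$.
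By Hensel's lemma it suffices to find such a solution.

If $n=3$, either system describes a family of $q$ monic cubics $N(t+\bar y)$.
Each element of $\F_q^\times$ is a root of at most one of them, and $0$ is a root of none.
So one of them is irreducible.
If $n\ge4$, count the solutions with characters.
The Jacobi and Gauss sums outside the main term have absolute value at most $q^{n/2}$.
The two systems therefore have at least
\[\frac{q^n-2}{(q-1)^2}-q^{n/2}\qquad\text{and}\qquad\frac{q^{n-1}-1}{q-1}-q^{n/2}\]
solutions, respectively.
Both fractions exceed $q^{n-2}+q^{n-3}$, so both numbers exceed $q$.
\end{proof}

\section{Global Results}

Over a principal ideal domain every lattice is free, so no class has to be corrected.
This allows us to glue local realizations for every $n\ge2$ and for all ranks.

\begin{theorem}\label{thm:thompson}
Let $R$ be a principal ideal domain and $n\ge2$.
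For a datum, the following are equivalent:
\begin{enumerate}
\item it has a realization over $R$,
\item it has a realization over $R_\fp$ for every $\fp$,
\item it satisfies (T) and (D).
\end{enumerate}
In particular, three chains are the invariant factors of matrices $X$, $Y$, $X+Y\in M_n(R)$ if and only if they satisfy (T), and satisfy (D) after their last terms are multiplied by suitable units.
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is clear.
The conditions (T) and (D) can be checked at each prime, so $2\Rightarrow3$ follows from Lemma~\ref{lem:necessary}.
Assume 3.
By the same lemma we may suppose that $1\le r_1,r_2\le r_3=m$.
By (T) we have $m\le r_1+r_2$.

Put $V=V_3=K^m$, and fix subspaces $V_1,V_2$ of dimensions $r_1,r_2$ with $V_1+V_2=V$.
Define
\[E=\{(y_1,y_2,y_3)\in V_1\oplus V_2\oplus V_3: y_1+y_2+y_3=0\}.\]
A point $x\in E^\rho$ gives maps $X_i(x)\colon K^\rho\to V$ with sum zero and $\rk X_i(x)\le r_i$.
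Call $x$ \emph{general} if $sX_1(x)+tX_2(x)$ has rank $\min(\rho,m)$ for all $s,t\in\overline K^\times$.

If $\rho\ne m$, the general points contain a non-empty Zariski open set.
Indeed, for fixed $s,t$ the linear map $x\mapsto sX_1(x)+tX_2(x)$ is onto the space of $m\times\rho$ matrices.
So the rank drops in codimension $|\rho-m|+1\ge2$.
The union of these loci over all ratios $s/t$ has positive codimension.
By weak approximation, general points are therefore dense in any finite product of the spaces $E_\fp^\rho$.

Let $\Sigma$ be a finite non-empty set of primes containing all prime divisors of the non-zero $a_{i,s}$.
For $\fp\in\Sigma$, take a realization over $R_\fp$ as in Proposition~\ref{prop:local}.
The column spaces of its first two matrices span that of the third.
We may therefore identify these three spaces with the $V_{i,\fp}$.
The realization is then given by a point $x_\fp\in E_\fp^n$ and a lattice $\Lambda_\fp\subset V_\fp$.
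The maps $X_i(x)\colon R_\fp^n\to\Lambda_\fp$ have the same invariant factors for all $x\in E_\fp^n$ close to $x_\fp$, because their ranks cannot increase.

\emph{Suppose that $m<n$.}
Choose a general $x\in E^n$ close to all the $x_\fp$, and take $\Gamma^0,\Lambda^0$ as in Lemma~\ref{lem:kronecker}.
Let $\Gamma$ and $\Lambda$ be the $R$-lattices with completions $R_\fp^n$ and $\Lambda_\fp$ on $\Sigma$, and $\Gamma^0_\fp$ and $\Lambda^0_\fp$ elsewhere.
The maps $X_i(x)\colon\Gamma\to\Lambda$ have rank $r_i$ and the required non-zero invariant factors at every prime.
Choosing bases and adding $n-m$ zero rows gives a realization.

\emph{Suppose that $m=n$.}
Put $I=\{i:r_i=n\}$ and write $x_\fp=(x_\fp',y_\fp)\in E_\fp^{n-1}\times E_\fp$.
After multiplying the local realization on the right by an element of $\mathrm{SL}_n(R_\fp)$, we may assume that $x'=x_\fp'$ satisfies
\begin{equation}\label{eq:span}
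\rk X_i(x')=\min(r_i,n-1)\ \text{ for all }i,\qquad\dim\sum_i\im X_i(x')=n.
\end{equation}
Indeed, we need a hyperplane that contains no $\ker X_i$ with $i\notin I$, and is not invariant under $X_3^{-1}X_1$.
This matrix is not a scalar, so these are non-empty Zariski open conditions.

Whenever \eqref{eq:span} holds, the map
\begin{equation}\label{eq:onto}
\{(y_1,y_2,y_3)\in V^3:y_1+y_2+y_3=0\}\longrightarrow\bigoplus_iV/\im X_i(x')
\end{equation}
is surjective, and $\im X_i(x')=V_i$ for $i\notin I$.
Hence the equations
\begin{equation}\label{eq:dets}
\det(X_i(x')\mid y_i)=d_{i,n}\qquad(i\in I)
\end{equation}
are independent linear equations for $y\in E$.
This holds over $K$ and over each $K_\fp$.

Choose a general $x'\in E^{n-1}$ close to all the $x_\fp'$.
It satisfies \eqref{eq:span}, and a small change of each $y_\fp$ restores \eqref{eq:dets} in the local bases.
Take $\Gamma^0,\Lambda^0$ for $x'$ as in Lemma~\ref{lem:kronecker}.
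Define $\Gamma\subset K^{n-1}$ and $\Lambda\subset V$ as before, using $R_\fp^{n-1}$ and $\Lambda_\fp$ on $\Sigma$.
From now on we compute determinants in $R$-bases of $\Gamma$ and $\Lambda$.
For $\fp\in\Sigma$ this multiplies all determinants by one unit, which we absorb into $y_\fp$.

For $\fp\notin\Sigma$ we have $\sum_iX_i(x')\Gamma_\fp=\Lambda_\fp$.
So \eqref{eq:onto} remains surjective when $V$ and $\im X_i(x')$ are replaced by $\Lambda_\fp$ and $X_i(x')\Gamma_\fp$.
As $X_i(x')\Gamma_\fp$ is a direct summand, \eqref{eq:dets} has a solution in $E_\fp\cap\Lambda_\fp^3$.

By approximation in the affine space \eqref{eq:dets}, there is a solution $y\in E\cap\Lambda^3$ close to $y_\fp$ for all $\fp\in\Sigma$.
The matrices $(X_i(x')\mid y_i)$ have sum zero and the required determinants.
They have the required invariant factors on $\Sigma$.
Outside $\Sigma$ they have rank $r_i$ modulo $\fp$.
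For $i\in I$ this holds because the determinant is a unit, and for $i\notin I$ it holds already for the first $n-1$ columns.
So they form a realization.
\end{proof}

\begin{remark}
The case $m<n$ does not use (D), and it produces $m\times n$ matrices.
So for matrices that are not square, condition (T) alone is necessary and sufficient.
\end{remark}

For arbitrary Dedekind domains, Theorem~\ref{thm:transfer} takes care of the class group.

\begin{corollary}
Let $R$ be a Dedekind domain and $n\ge3$.
Let $X_1,X_2,X_3\in M_n(R)$, with $X_1$ and $X_2$ non-singular.
There are $X_i'\sim X_i$ with sum zero if and only if (T) and (D) hold over every $R_\fp$, where the invariant factors of $X_i$ are normalized to have product $\det X_i$.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}.
Conversely, Theorem~\ref{thm:thompson} gives a realization over each $R_\fp$.
Matrices over $R_\fp$ with the same invariant factors and determinant are related by $\sim$.
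So we may assume that the third matrix of this realization is $X_3$.
Now apply Theorem~\ref{thm:transfer} with $a=X_1$, $b=-X_2$ and $c=X_3$.
\end{proof}

\begin{theorem}\label{thm:units}
Let $n\ge3$, and let $\cO$ be one of the following rings:
\begin{enumerate}
\item $M_n(R)$, where $R$ is a Dedekind domain,
\item a maximal order in a central simple algebra of degree $n$ over a number field, where the algebra splits at some archimedean place.
\end{enumerate}
Then every element of $\cO$ is a difference of two elements of $\cO^1$.
In particular it is a sum of two units.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:transfer} with $a=b=1$.
The local solutions are given by Lemma~\ref{lem:localunits}.
\end{proof}

\begin{remark}\label{rem:two}
Theorems~\ref{thm:transfer} and~\ref{thm:units} fail for $n=2$, by an example of the kind given in \cite{VW11}.
Let $R=\Z[\sqrt{-5}]$ and
\[c=3\begin{pmatrix}2&0\\1+\sqrt{-5}&0\end{pmatrix}.\]
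Local solutions exist by the first paragraph of the proof of Lemma~\ref{lem:localunits}.
Suppose that $u$ and $u+c$ are units of $M_2(R)$.
Then $\det(1+u^{-1}c)=1+\operatorname{tr}(u^{-1}c)$ equals $\pm1$ and is congruent to $1$ modulo $3$.
So $u^{-1}c$ is nilpotent.
Hence $u^{-1}$ maps the saturation of the image of $c$ onto the kernel of $c$.
This is impossible, because the kernel is free and the saturation is not.
\end{remark}

\begin{thebibliography}{BFT11}

\bibitem[Bar21]{Bar21} C.~Barendrecht, \emph{Elasticities of orders in central simple algebras}, arXiv preprint, October 2021.

\bibitem[BFT11]{BFT11} F.~Barroero, C.~Frei and R.~F.~Tichy, \emph{Additive unit representations in rings over global fields -- a survey}, Publ. Math. Debrecen 79 (2011), 291--307.

\bibitem[CF99]{CF99} T.~Chinburg and E.~Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. 60 (1999), 33--44.

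\bibitem[Gan59]{Gan59} F.~R.~Gantmacher, \emph{The Theory of Matrices}, Vol.~2, Chelsea, 1959.

\bibitem[Hen74]{Hen74} M.~Henriksen, \emph{Two classes of rings generated by their units}, J. Algebra 31 (1974), 182--193.

\bibitem[JN07]{JN07} M.~Jarden and W.~Narkiewicz, \emph{On sums of units}, Monatsh. Math. 150 (2007), 327--332.

\bibitem[Kle68]{Kle68} T.~Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. 43 (1968), 280--284.

\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[Rei75]{Rei75} I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem[Tho80]{Tho80} R.~C.~Thompson, \emph{The Smith invariants of a matrix sum}, Proc. Amer. Math. Soc. 78 (1980), 162--164.

\bibitem[Tho86]{Tho86} R.~C.~Thompson, \emph{Sums of integral matrices}, Linear and Multilinear Algebra 19 (1986), 173--186.

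\bibitem[VW11]{VW11} P.~V\'amos and S.~Wiegand, \emph{Block diagonalization and 2-unit sums of matrices over Pr\"ufer domains}, Trans. Amer. Math. Soc. 363 (2011), 4997--5020.

\end{thebibliography}

\end{document}
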